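\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\title[Hybrid algebras]{The derived equivalence classification \\ of hybrid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakm}{\mathfrak{m}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{HH}
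\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
We classify up to derived equivalence the hybrid algebras of Erdmann and Skowro\'nski with at least seven simple modules. These tame symmetric algebras include the Brauer graph algebras and the weighted surface algebras. The invariants are the multiplicities, the perimeters of the faces of two kinds, and bipartiteness. They are not sufficient for six simple modules.
\end{abstract}

\maketitle

\section*{Introduction and the main result}

We work over an algebraically closed field $k$ of arbitrary characteristic. Modules are left modules, and both paths and module homomorphisms are composed from left to right. A lattice is a free abelian group of finite rank.

The classification of tame algebras up to derived equivalence has advanced along two related lines. The first concerns gentle algebras. Avella-Alaminos and Geiss~\cite{AG} introduced a numerical invariant of these algebras, and Bobi\'nski~\cite{Bobinski}, using a result of Amiot~\cite{Amiot}, finished the two-cycle case. The general case was then settled by means of line fields on surfaces~\cite{APS, LP, Opper}.

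The second line concerns symmetric algebras and has its origin in the tame blocks of finite groups. These are of dihedral, semidihedral or quaternion type~\cite{Erdmann}. Algebras of the three types have at most three simple modules, and Holm~\cite{Holm} determined their derived equivalence classes, up to some undecided cases. With any number of simple modules, the role of the dihedral type is played by the Brauer graph algebras, which include the trivial extensions of gentle algebras. They were classified by Opper and Zvonareva~\cite{OZ}; see~\cite{AZ, LCLX, Xing} for further results, all within the class of biserial algebras. The semidihedral and quaternion types are not biserial. The class which extends all three types (up to socle deformations) to any number of simple modules is that of the hybrid algebras of Erdmann and Skowro\'nski~\cite{EShybrid}, closely related to Demonet's algebras of partial triangulations~\cite{Demonet}. Hybrid algebras are tame and symmetric. They are exactly the blocks of the algebras $e \Lambda e$, where $\Lambda$ is a weighted surface algebra and $e$ is an idempotent~\cite{EShybrid}. Our aim is to classify them, and we begin with their definition.

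A ribbon graph $\Gamma$ is a finite set $H$ of half-edges with a permutation $\rho$ and a fixed point free involution $\iota$, which together act transitively. Put $\varphi h := \iota (\rho h)$. The orbits of $\rho$, $\iota$ and $\varphi$ are the vertices, the edges and the faces of $\Gamma$. We write $[h]$ for the edge containing $h$. The cardinality $\ell_f$ of a face $f$ is its perimeter. Choose a multiplicity $m_v \geq 1$ for each vertex $v$, and put $d (h) := m_v |v|$ for $h \in v$. Choose also a set $\calT$ of faces of perimeter $1$ or $3$, such that $d (h) \geq 2$ whenever $h \in f \in \calT$. The faces in $\calT$ are called distinguished, and the others are called holes.

Let $Q$ be the quiver whose vertices are the edges of $\Gamma$ and whose arrows are $a_h \colon [h] \to [\rho h]$, $h \in H$. Put
\[
p_h^j := a_h a_{\rho h} \cdots a_{\rho^{j - 1} h}, \qquad A_h := p_h^{d (h) - 1}, \qquad B_h := p_h^{d (h)}.
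\]
The trivial paths $e_x$ and the paths $p_h^j$ with $1 \leq j \leq d (h)$ are called standard. A reduction of a path replaces a subpath $a_h a_{\varphi h}$, where $h \in f \in \calT$, by $A_{\iota h}$. A path is null if no sequence of reductions makes it standard. For example, $a_h a_{\varphi h}$ is null if $h$ lies in a hole. Given $t_f \in k^*$, $f \in \calT$, the hybrid algebra $\Lambda (\Gamma, m, \calT, t)$ is the path algebra of $Q$ modulo the null paths and the relations
\begin{align}
a_h a_{\varphi h} & = t_f A_{\iota h} && (h \in f \in \calT), \tag{R1} \label{R1}
\\
B_h & = B_{\iota h} && (h \in H). \tag{R2} \label{R2}
\end{align}
We compare this presentation with the one in~\cite{EShybrid} after Lemma~\ref{lemma basis}. Virtual arrows in the sense of~\cite{EShybrid} are allowed. If $\calT = \emptyset$ we get a Brauer graph algebra, and if there are no holes we get a weighted surface algebra~\cite{ESweighted}.

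\begin{theorem} \label{theorem main}
Two hybrid algebras with at least seven simple modules are derived equivalent if and only if the following conditions hold:
\begin{enumerate}

\item
they have the same multiset of multiplicities,

\item
they have the same multiset of perimeters of distinguished faces,

\item
they have the same multiset of perimeters of holes, and

\item
either both ribbon graphs are bipartite or neither is.

\end{enumerate}
\end{theorem}

The number seven cannot be lowered. The tetrahedral algebras have six simple modules and differ only in the scalars $t_f$. One of them is not periodic, while the others are~\cite{ESweighted}, so they do not form a single derived equivalence class. We do not complete the classification for fewer than seven simple modules, nor do we treat socle deformations.

The following parts of Theorem~\ref{theorem main} were known.
\begin{enumerate}

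\item
If neither algebra has a distinguished face, it is the main theorem of~\cite{OZ}.

\item
Flips of triangulations and of partial triangulations give derived equivalences, by work of Ladkani~\cite{Ladkani} and Demonet~\cite{Demonet}.

\end{enumerate}
Moreover, Eisele~\cite{Eisele} compared tilting complexes over algebras of this kind with different multiplicities. A graph with a face of odd perimeter is not bipartite, so what remains to be proved is the following.

\begin{theorem} \label{theorem bis}
Let $\Lambda$ and $\Lambda'$ be hybrid algebras with at least seven simple modules, and let $\Lambda$ have a distinguished face. Then $\Lambda$ and $\Lambda'$ are derived equivalent if and only if conditions \textup{(1)--(3)} of Theorem~\ref{theorem main} hold.
\end{theorem}

The proof uses no classification of modules or complexes over $\Lambda$. Instead, we regard $\Lambda$ as a deformation of a Brauer graph algebra, which is in turn the quotient of an infinite-dimensional gentle algebra by one element (a point of view taken from~\cite{Gnedin, Eisele}). The gentle algebra controls the degrees which occur in Hochschild cohomology, and this has two consequences. Firstly, the deformation is determined by its first order terms, so suitable derived equivalences of Brauer graph algebras extend to hybrid algebras. Secondly, $\Lambda$ has a universal grading. We read off the perimeters of the holes from the asymptotic behaviour of degrees in projective resolutions, which here takes the place of the invariant of Avella-Alaminos and Geiss. The transfer of gradings along derived equivalences is due to Rouquier~\cite{Rouquier}, and the rank of the universal grading was used for Brauer graph algebras in~\cite{AZ}.

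Section~\ref{section preliminaries} develops these tools, and Section~\ref{section proof} contains the proof of Theorem~\ref{theorem bis}. We use Rickard's Morita theory~\cite{RickardMorita} freely.

\section{Preliminaries} \label{section preliminaries}

In this section $\Lambda = \Lambda (\Gamma, m, \calT, t)$, and $\Gamma$ has $n \geq 7$ edges. We denote by $V$ and $F$ the sets of vertices and faces, and by $b$ the number of holes. The graph $\Gamma$ is cellularly embedded in a closed oriented surface $\Sigma$ of genus $g$, with $\rho$ the counterclockwise rotation, and $|V| - n + |F| = 2 - 2 g$. We mark a point inside each face and put $\Sigma^\circ := \Sigma \setminus (V \cup F)$. The perimeters sum to $2 n$, so $|F| \geq 2$ if $\calT \neq \emptyset$.

Put
\[
M := \sum_{v \in V} \frac{1}{m_v} \qquad \text{and} \qquad \Delta := \frac{2 n}{3} - M.
\]
Since $M \leq |V| \leq 2 + n - |F|$, we have $\Delta \geq |F| - \frac{n}{3} - 2$. Consequently,
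\begin{equation} \label{eq Delta}
\begin{gathered}
\text{if $\ell_f \leq 3$ for all $f \in F$, then $\Delta \geq \tfrac{1}{3}$,}
\\
\text{and the inequality is strict if some $\ell_f < 3$.}
\end{gathered}
\end{equation}
The assumption $n \geq 7$ is used only through~\eqref{eq Delta} and the inequality $n \geq 4$.

\subsection{A basis}

\begin{lemma} \label{lemma length}
One can assign positive real lengths to the arrows, so that every $B_h$ has length $1$ and every reduction increases the length.
\end{lemma}

\begin{proof}
We need the lengths to sum to $1 / m_v$ over each vertex $v$, and to less than $\ell_f / 3$ over each $f \in \calT$. Let $V'$ be a nonempty set of vertices which meet no hole, let $F'$ be the set of faces which they meet, and put $K := \sum_{f \in F'} \ell_f$. It is enough to show that
\[
3 \sum_{v \in V'} \frac{1}{m_v} < K.
\]
Indeed, the supply and demand form of Hall's theorem then gives a nonnegative solution, and a small perturbation makes it positive.

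Let $Y$ be the open subsurface of $\Sigma$ formed by $V'$ and the open edges and faces adjacent to $V'$. By additivity we may assume that $Y$ is connected. If $Y = \Sigma$, the inequality says that $\Delta > 0$. Otherwise $Y$ has Euler characteristic at most $1$. Let $\beta$ be the number of sides of the faces in $F'$ with no end in $V'$. Then $Y$ contains $(K - \beta) / 2$ edges and at least $K / 3$ faces, hence
\[
3 |V'| \leq 3 + \tfrac{1}{2} K - \tfrac{3}{2} \beta.
\]
If $\beta = 0$, then $F' = F$ and $K = 2 n > 6$, so $3 |V'| < K$. The same conclusion holds if $\beta \geq 1$ and $K > 3$. In the remaining case $F'$ is a single triangle and $V'$ is a single vertex $v$ with $|v| = 1$. Then $m_v \geq 2$ by our assumption on $d$, and the inequality holds again.
\end{proof}

Let $S$ be the polynomial ring over $k$ in variables $T_f$, $f \in \calT$. Let $\calA$ be the $S$-algebra defined in the same way as $\Lambda$, with $T_f$ in place of $t_f$.

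\begin{lemma} \label{lemma basis}
The standard paths, with $B_h$ and $B_{\iota h}$ identified, form an $S$-basis of $\calA$. The nontrivial ones span a nilpotent ideal.
\end{lemma}

\begin{proof}
Let $p$ be a path which is not null. By Lemma~\ref{lemma length} its length is at most $1$, so it contains no $B_h$ as a proper subpath. It contains no $a_h a_{\varphi h}$ with $h$ in a hole, since reductions do not affect such a subpath. Nor does it contain $a_h a_{\varphi h} a_{\varphi^2 h}$, with $h \in f \in \calT$, as a proper subpath. Indeed,
\begin{equation} \label{eq triple}
A_{\iota h} a_{\varphi^2 h} = B_{\iota h} \qquad \text{and} \qquad a_h A_{\iota \varphi h} = B_h,
\end{equation}
so the first reduction which involves one of these three arrows would create a proper subpath of length $1$.

Thus two different reductions of $p$ either concern disjoint subpaths and commute, or they are the two reductions in~\eqref{eq triple}. We use induction on the number of reductions needed to make $p$ standard. It shows that all maximal sequences of reductions of $p$ are finite, end at the same standard path $q$ (up to the identification), and use each $f \in \calT$ the same number $\mu_f$ of times. If we reduce a subpath of $p$ as long as possible, the first paragraph shows that the result is standard. So a path containing a null path is null. It follows that the $S$-linear map which sends $p$ to $T^\mu q$, and null paths to zero, vanishes on the ideal of relations. This proves the first claim. The second holds since all paths of length greater than $1$ are null.
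\end{proof}

In particular, $\Lambda$ is basic with $n$ simple modules, and its radical $J$ is spanned by the nontrivial standard paths.

In~\cite{EShybrid} the scalars are attached to the vertices of $\Gamma$, and rescaling the arrows moves them to the faces. The algebra is then given there by~\eqref{R1}, \eqref{R2} and an explicit list of paths, and it is shown to have the standard paths as a basis. The listed paths are therefore null, and by Lemma~\ref{lemma basis} the two presentations give the same algebra.

Let $\Lambda_0$ be the specialization of $\calA$ at $T = 0$. This is the Brauer graph algebra of $(\Gamma, m)$. Let $R$ be the path algebra of $Q$ modulo all the paths $a_h a_{\varphi h}$. It is an infinite-dimensional gentle algebra, with basis formed by the $e_x$ and all the $p_h^j$. Choose signs with $s (\iota h) = - s (h)$ and put $z := \sum_h s (h) B_h \in R$. Then $z$ is not a zero divisor, $z a_h = s (h) s (\rho h) a_h z$, and
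\[
\Lambda_0 = R / z R.
\]

\subsection{Gradings}

The quiver $Q$ is a deformation retract of $\Sigma^\circ$. The elements $x_v := \sum_{h \in v} a_h$ and $x_f := \sum_{h \in f} a_h$ of $H_1 (Q, \bbZ)$ are, up to sign, the classes of the loops around the punctures. The only relation between them is $\sum_v x_v = \sum_f x_f$. Let $L_0$ be the quotient of $H_1 (Q, \bbZ)$ in which all the $m_v x_v$ are identified with one element $c$. It has rank $2 g + |F|$.

We give degree zero to the arrows of a spanning tree of $Q$. Then every path has a degree in $L_0$, and $R$ and $\Lambda_0$ are $L_0$-graded. So is $\calA$, if we put
\[
\deg T_f = \tau_f := \frac{3}{\ell_f} x_f - c.
\]
The amount by which a homogeneous map changes degrees is called its weight. Thus the multiplication of $\Lambda$, written in the standard basis, is that of $\Lambda_0$ plus terms whose weights are nonempty sums of the elements $- \tau_f$.

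We call the following elements of $L_0$ elementary:
\[
- \tau_f \quad (f \in \calT), \qquad x_v \quad (v \in V), \qquad c - j x_f \quad (f \in F, \; j \in \bbN, \; j \ell_f \in \{ 1, 2 \}).
\]
Let $\calN$ be the monoid which they generate.

\begin{lemma} \label{lemma weights}
Assume that $\calT \neq \emptyset$.
\begin{enumerate}

\item
The elements $\tau_f$, $f \in \calT$, are linearly independent.

\item
There is a homomorphism $\lambda \colon L_0 \to \bbZ$ which is positive on the elementary elements. No $- \tau_f$ is a sum of two nonzero elements of $\calN$.

\item
Let $\kappa \in \bbQ$, $j \in \bbN$ and $f' \in F$ satisfy either $\kappa \leq 0$, or $\kappa = 1$ and $j \ell_{f'} \in \{ 2, 3 \}$. Suppose that $\kappa c - j x_{f'} = - \sum_f \mu_f \tau_f$ in $L_0 \otimes \bbQ$, where $0 \neq \mu \in \bbN^\calT$. Then $\kappa = 1$, $j \ell_{f'} = 3$, and $\mu$ is the unit vector at $f'$.

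\end{enumerate}
\end{lemma}

\begin{proof}
All these elements lie in the subspace of $L_0 \otimes \bbQ$ spanned by $c$ and the $x_f$. This subspace is the quotient of the space with basis $c$, $x_f$ $(f \in F)$ by the vector $r := \sum_f x_f - M c$, and we compute in the latter space. Define a linear form by $\psi (c) := 1$ and $\psi (x_f) := \ell_f / 3$. Then $\psi (r) = \Delta$, $\psi (\tau_f) = 0$, and $\psi$ is positive on the other elementary elements.

(1) Suppose that $\sum_f \mu_f \tau_f = N r$. If $N \neq 0$, then there are no holes and $\Delta = 0$, contrary to~\eqref{eq Delta}. So $N = 0$ and $\mu = 0$.

(2) Let $w_1, \ldots, w_i$ be elementary, $i \geq 1$, and suppose that
\[
w_1 + \cdots + w_i + \varepsilon \tau_f = - N r, \qquad \varepsilon \in \{ 0, 1 \}.
\]
The coefficient at a face other than $f$ shows that $N \geq 0$. If $N > 0$, then every face occurs in some $w_j$, so all perimeters are at most $3$. Applying $\psi$, we contradict~\eqref{eq Delta}. Hence $N = 0$, and $\psi$ shows that each $w_j$ is of the form $- \tau_{f'}$. By~(1), $i = \varepsilon = 1$. This gives the second claim. It also shows that $0$ is not in the convex hull of the elementary elements, which gives the first.

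(3) Write $\kappa c - j x_{f'} + \sum_f \mu_f \tau_f = N r$. The coefficient at a face other than $f'$ shows that $N \in \bbN$. If $N \geq 1$, then there are no holes and $\kappa - j \ell_{f'} / 3 = N \Delta$, which is impossible by~\eqref{eq Delta}. So $N = 0$, $\kappa = \sum_f \mu_f$, and the claim follows.
\end{proof}

By~(1), characters of $L_0$ rescale the scalars $t_f$ arbitrarily. Hence $\Lambda$ does not depend on $t \in (k^*)^\calT$, up to isomorphism.

Let $L$ be the largest torsion free quotient of $L_0$ in which all the $\tau_f$ vanish. It is a lattice of rank
\begin{equation} \label{eq rank}
2 g + b = 2 - |V| + n - |\calT|,
\end{equation}
and $\Lambda$ is $L$-graded. This grading is connected, by which we mean that the associated covering category is connected. If $b \geq 1$, then $c \neq 0$ in $L$. Finally, $\overline{L} := L / (L \cap \bbQ c)$ is the first homology group of $\Sigma$ punctured at the holes only. The image $\overline{x}_f$ of $x_f$ in $\overline{L}$ is zero if $f \in \calT$ or $b \leq 1$. If $b \geq 2$, then the holes give primitive vectors $\overline{x}_f$ on pairwise different rays.

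\subsection{Hochschild cohomology}

The algebra $R$ is quadratic monomial. So for an $R$-bimodule $Y$ the groups $\HH^i (R, Y)$ are computed by the following complex (see~\cite{Bardzell}). Its terms are $C^0 (Y) := \bigoplus_x e_x Y e_x$ and
\[
C^i (Y) := \bigoplus_{h \in H} e_{[h]} Y e_{[\varphi^i h]} \quad (i \geq 1), \qquad (\delta y)_h := a_h y_{\varphi h} - (-1)^i y_h a_{\varphi^i h},
\]
and $(\delta y)_h := a_h y - y a_h$ for $y \in C^0 (Y)$. The weight of $y_h$ is its degree minus the degree of $a_h a_{\varphi h} \cdots a_{\varphi^{i - 1} h}$.

For $f \in \calT$ let $\gamma_f \in \HH^2 (\Lambda_0)$ be the class of the coefficient of $T_f$ in the multiplication of $\calA$.

\begin{lemma} \label{lemma HH}
Assume that $\calT \neq \emptyset$.
\begin{enumerate}

\item
A cocycle in $C^1 (\Lambda_0)$ with values in the radical and of weight $w \notin \calN$ is a coboundary.

\item
The part of $\HH^2 (\Lambda_0)$ of weight $- \tau_f$ is spanned by $\gamma_f$. The part of weight $- \sum_f \mu_f \tau_f$ is zero if $\mu \in \bbN^\calT$ and $\sum_f \mu_f \geq 2$.

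\end{enumerate}
\end{lemma}

\begin{proof}
We first describe $C^\bullet (R)$ in positive degrees. A basis of $C^i (R)$ is formed by the pairs $(h, q)$, where $q$ is a nonzero path in $R$ from $[h]$ to $[\varphi^i h]$. Up to signs, $\delta (h, q)$ is the sum of the left extension $(\varphi^{-1} h, a_{\varphi^{-1} h} q)$ and the right extension $(h, q a_{\varphi^i h})$. The former vanishes exactly when $q$ begins with $a_h$, and the latter exactly when $q$ ends with $a_{\varphi^{i - 1} h}$.

For $h \in f$, call $(h, e_{[h]}) \in C^{j \ell_f}$ and $(h, a_h) \in C^{j \ell_f + 1}$ special. For fixed $f$ and $j \geq 1$ these pairs span a two-term direct summand of weight $- j x_f$. Its differential is a signed incidence matrix of a cycle, so its kernel has dimension at most one.

Every other pair is obtained from a unique nonspecial pair of degree at least $-1$, called its core, by extending on the left, on the right, on both sides or on neither. The four pairs with a given core span an acyclic complex, of which we see the part in positive degrees. A core of positive degree therefore contributes no cohomology. A core $(h, q)$ of degree $0$ contributes only the $1$-cocycle $\delta (q)$. A core of degree $-1$ contributes a $1$-cocycle $(h, q)$, where $q$ begins and ends with $a_h$, and its weight is a positive multiple of some $x_v$.

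The complex $C^\bullet (z R)$ differs from $C^\bullet (R)$ only in signs and in a shift of weights by $c$. Thus for $i \geq 2$ the weights of $\HH^i (R, R)$ and of $\HH^i (R, z R)$ have the form
\begin{equation} \label{eq HH weights}
- j x_f \quad \text{and} \quad c - j x_f, \quad \text{respectively, where } j \ell_f \in \{ i - 1, i \}.
\end{equation}
We combine this with the exact sequences
\[
\HH^i (R, R) \to \HH^i (R, \Lambda_0) \to \HH^{i + 1} (R, z R).
\]

(1) The weights of $\HH^2 (R, z R)$ lie in $\calN$, so the cocycle lifts to a cocycle of weight $w$ in $C^1 (R)$. The lift involves no trivial path, and $w$ is not a nonnegative multiple of any $x_v$. By the description above it is a coboundary.

(2) A square zero extension of $\Lambda_0$ which splits over $R$ is determined by the restriction of a splitting to $z R$. This gives an exact sequence
\[
\Hom_{R \text{-} R} (z R, \Lambda_0) \to \HH^2 (\Lambda_0) \to \HH^2 (R, \Lambda_0).
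\]
A homogeneous element of the first term sends $z$ to some $y \in \bigoplus_x e_x \Lambda_0 e_x$ with $y a_h = \pm a_h y$ for all $h$, and has weight $\deg y - c$. Let $q$ be a standard path which occurs in $y$. If $q$ is trivial, or $q = p_h^j$ with $\rho^j h = h$, then the weight is a nonpositive rational multiple of $c$. Otherwise $q = p_h^j$ with $\rho^j h = \iota h$. Then $p_h^{j + 1}$ occurs in $y a_{\iota h}$, unless it equals $B_h$, and it can occur in $a_{\iota h} y$ only if it equals $B_h$. So $q = A_h$, the set $f := \{ \iota h \}$ is a face, and the weight is $- x_f$.

By this and~\eqref{eq HH weights}, Lemma~\ref{lemma weights}(3) applies to all the weights which may contribute to $\HH^2 (\Lambda_0)$. It gives the vanishing statement. It also shows that the part of weight $- \tau_f$ embeds in the kernel of the special summand of $C^3 (z R)$ belonging to $f$, so it has dimension at most one. The image of $\gamma_f$ in $\HH^2 (R, \Lambda_0)$ is represented by $(A_{\iota h})_{h \in f}$. By~\eqref{eq triple} its image in that kernel is $(B_h - B_{\iota h})_{h \in f}$, which is not zero.
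\end{proof}

\subsection{The universal grading}

Let $G$ be the group scheme of the automorphisms of $\Lambda$ which fix every $e_x$ and preserve $J$. Let $D$ be the largest torus in $G$ which acts by rescaling the arrows.

\begin{proposition} \label{proposition torus}
If $\calT \neq \emptyset$, then $D$ is a maximal torus of $G$.
\end{proposition}

\begin{proof}
Let $G_\calN$ be the closed subgroup scheme of the automorphisms all of whose matrix entries in the standard basis have weights in $\calN$. The multiplication of $\Lambda$ has weights in $\calN$, so it suffices to check this condition on the arrows. Let $U$ be the unipotent normal subgroup of $G$ formed by the conjugations with the elements of $1 + \bigoplus_x e_x J e_x$. Fix $\lambda$ as in Lemma~\ref{lemma weights}(2).

We claim that every $\sigma \in G (k [\varepsilon] / (\varepsilon^{i + 1}))$ which is the identity modulo $\varepsilon$ can be moved into $G_\calN$ by an element of $U$. By induction on $i$ we may assume that $\sigma (a_h)$ is the sum of terms with weights in $\calN$ and of $\varepsilon^i y_h$, where $y_h \in J$ and the weights of $y = (y_h)$ are not in $\calN$. If $y \neq 0$, choose a weight $w$ of $y$ with $\lambda (w)$ minimal. Apply $\sigma$ to~\eqref{R1} and to the relations $a_h a_{\varphi h} = 0$ of the holes, and take the terms of weight $w$. Any term which involves both $y$ and some $t_f$ has a greater value of $\lambda$. So we find that the component of $y$ of weight $w$ is a cocycle in $C^1 (\Lambda_0)$. By Lemma~\ref{lemma HH}(1) it equals $\delta (q)$ with $q$ of degree $w \neq 0$, and thus $q \in J$. Conjugation with $1 \pm \varepsilon^i q$ removes this component and adds only terms with greater values of $\lambda$. After finitely many steps $y = 0$, and the claim follows.

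A torus in $G$ is smooth and connected, and by the claim all its jets at the identity lie in the closed subgroup scheme $U G_\calN$. Hence the torus lies in $U G_\calN$. It remains to show that the tori in $G_\calN$ have dimension at most $\dim D$.

The only basis element parallel to $a_h$ and of the same degree in $L_0$ is $a_h$ itself. So for $\sigma \in G_\calN (k)$ we have $\sigma (a_h) = \xi_h a_h + y_h$, where the weights of $y$ lie in $\calN \setminus \{ 0 \}$. The map $\sigma \mapsto (\xi_h)$ is a homomorphism with unipotent kernel. We extend $\xi$ multiplicatively to paths. The terms of weight zero in~\eqref{R2} give $\xi (B_h) = \xi (B_{\iota h})$. By Lemma~\ref{lemma weights}(2), the terms of weight $- \tau_f$ in~\eqref{R1} give
\[
t_f \bigl( \xi_h \xi_{\varphi h} - \xi (A_{\iota h}) \bigr) A_{\iota h} = a_h y'_{\varphi h} + y''_h a_{\varphi h}
\]
for some $y'_{\varphi h}$ and $y''_h$, where the products are taken in $\Lambda_0$. The path $A_{\iota h}$ neither begins with $a_h$ nor ends with $a_{\varphi h}$, so it does not occur on the right. Therefore $\xi_h \xi_{\varphi h} = \xi (A_{\iota h})$, and $a_h \mapsto \xi_h a_h$ is an automorphism of $\Lambda$. This gives the required bound.
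\end{proof}

For an algebra $A$ graded by a lattice, let $\gr A$ be the category of finite-dimensional graded modules. By a graded derived equivalence we mean a triangle equivalence between categories $\calD^b (\gr A)$ which commutes with the degree shifts $\langle w \rangle$.

\begin{corollary} \label{corollary transfer}
Assume that $\calT \neq \emptyset$. Let $A$ be a basic algebra, derived equivalent to $\Lambda$, with a connected grading by a lattice $L'$. Then there is an epimorphism $\theta \colon L \to L'$ such that $A$ is graded derived equivalent to $\Lambda$, graded by $L'$ via $\theta$.
\end{corollary}

\begin{proof}
Let $X$ be a tilting complex over $A$ with $\End (X) \cong \Lambda$. Its indecomposable summands have no self-extensions, hence are gradable (see~\cite{Rouquier}). Indeed, their orbits in the varieties of differentials are open, so they are stable under the torus $\Hom (L', k^*)$, and a maximal torus of the stabilizer provides the grading. Thus $\Lambda$ gets an $L'$-grading for which the $e_x$ are homogeneous, and $X$ induces a graded derived equivalence.

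By Proposition~\ref{proposition torus} and the conjugacy of maximal tori we may assume that the arrows are homogeneous. After shifting the summands of $X$, those in the spanning tree have degree zero. By~\eqref{R1} and~\eqref{R2}, the grading then comes from a homomorphism $\theta \colon L \to L'$. The category $\calD^b (\gr A)$ is indecomposable, so the new grading of $\Lambda$ is connected and $\theta$ is onto.
\end{proof}

\subsection{Graded invariants}

We write $q^w$, $w \in L$, for the basis of the group ring $\bbZ [L]$, and use a bar for the involution $q^w \mapsto q^{-w}$. Let $C_\Lambda$ be the graded Cartan matrix of $\Lambda$. A graded derived equivalence replaces it by $\overline{P} C_\Lambda P^{\mathrm{tr}}$, where $P$ is invertible over $\bbZ [L]$. Since $\det P = \pm q^w$ for some $w$, the determinant does not change.

Let $\Pi (\Lambda) \subseteq L \otimes \bbR$ be the set of the limits of sequences $w_j / i_j$ such that $i_j \to \infty$ and $\Hom (X, Y \langle w_j \rangle [i_j]) \neq 0$, for some fixed $X, Y \in \calD^b (\gr \Lambda)$. This set is invariant under graded derived equivalences. By d\'evissage, it is enough to consider simple modules $X$ and $Y$.

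\begin{lemma} \label{lemma hook}
Let $f$ be a hole and $h \in f$. Then $\Lambda a_h$ is an indecomposable nonprojective module, and $\Omega^{\ell_f} (\Lambda a_h) \cong \Lambda a_h \langle x_f \rangle$. If $\ell_f$ is odd, it is the least $\Omega$-period of the ungraded module $\Lambda a_h$.
\end{lemma}

\begin{proof}
The maps $a_{\varphi^i h}$, $i \in \bbZ$, form a complex of indecomposable projective modules. Over $\Lambda_0$ it is exact, as one sees from the standard basis. So it is exact for generic $t$, and hence for all $t \in (k^*)^\calT$. This gives the first two claims. The edge $[h]$ occurs at most twice among the edges $[\varphi^i h]$, $0 \leq i < \ell_f$, so the least period is $\ell_f$ or $\ell_f / 2$.
\end{proof}

\begin{lemma} \label{lemma invariants}
The following hold, whether or not $\calT$ is empty.
\begin{enumerate}

\item
$C_\Lambda^{\mathrm{tr}} = q^c \, \overline{C_\Lambda}$.

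\item
If $b \geq 1$, then
\[
\det C_\Lambda = (1 - q^c)^n \, \frac{\prod_{f \in F} (1 - (-1)^{\ell_f} q^{x_f})}{\prod_{v \in V} (1 - q^{x_v})}.
\]

\item
The set $\Pi (\Lambda)$ contains $x_f / \ell_f$ for every hole $f$. It is contained in the union of the segments joining $c / 2$ to $x_f / \ell_f$, $f \in F$.

\end{enumerate}
\end{lemma}

Note that $x_f / \ell_f = c / 3$ if $f \in \calT$.

\begin{proof}
(1) Pair $p_h^j$ with $p_{\rho^j h}^{d (h) - j}$.

(2) We have $C_\Lambda = (1 - q^c) C_R$. The fraction is the formula of Bessenrodt and Holm~\cite{BH} for the weighted Cartan determinant of $R$.

(3) The first claim follows from Lemma~\ref{lemma hook}. Put $E := \Lambda / J$. The differential of the bar complex computing $\Tor^\Lambda (E, E)$ is $L$-homogeneous and polynomial in $t$. By semicontinuity, every $L$-degree occurring in $\Tor_i^\Lambda (E, E)$ occurs in $\Tor_i^{\Lambda_0} (E, E)$. Change of rings gives exact sequences
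\[
\Tor_i^R (E, E) \to \Tor_i^{\Lambda_0} (E, E) \to \Tor_{i - 2}^{\Lambda_0} (E, E) \langle c \rangle.
\]
Moreover, the paths $a_h a_{\varphi h} \cdots a_{\varphi^{i - 1} h}$ index a basis of $\Tor_i^R (E, E)$. So each of these degrees has the form $j c + (i - 2 j) x_f / \ell_f$ with $0 \leq 2 j \leq i$, up to an error bounded independently of $i$.
\end{proof}

\subsection{The Cartan form}

For a vertex $v$ and an edge $x$ put $i_v (x) := |v \cap x|$. By Lemma~\ref{lemma basis}, the ungraded Cartan form of $\Lambda$ is the quadratic form $\sum_v m_v i_v^2$ on $\bbZ^n$. If $\Gamma$ is bipartite, its rank is $|V| - 1$. Otherwise its rank is $|V|$, and its nondegenerate quotient is the lattice
\[
W := \Bigl\{ y \in \bbZ^V : \sum_v y_v \text{ is even} \Bigr\}, \qquad (y, y) = \sum_v m_v y_v^2.
\]

\begin{lemma} \label{lemma lattice}
The isometry class of $W$ determines the multiset of multiplicities.
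\end{lemma}

\begin{proof}
Call a primitive vector $y \in W$ a root if the reflection in $y$ preserves $W$. This means that the numbers $k_v := 4 m_v y_v / (y, y)$ are integers of the same parity. Note that $\sum_v k_v y_v = 4$, and that all the summands are nonnegative.

Let $\epsilon_v$ be the unit vectors. The roots for which the $k_v$ are even are the $\pm 2 \epsilon_v$, and the $\pm \epsilon_u \pm \epsilon_v$ with $m_u = m_v$. Suppose that there are no other roots. Then a multiplicity $a$ which occurs $j$ times gives a component of type $C_j$ whose long roots have square $4 a$. So the root system determines the multiplicities.

If there is a root for which the $k_v$ are odd, then all its coordinates are nonzero. The equation $\sum_v k_v y_v = 4$ leaves only the multiplicities $(a, 3 a)$, $(a, 2 a, 2 a)$ and $(a, a, a, a)$. The root systems have types $G_2$, $B_3$ and $F_4$, respectively. None of them is a product of systems of type $C$, and the lengths of the roots determine $a$.
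\end{proof}

\subsection{Tilting complexes over Brauer graph algebras}

We need a version of the equivalences of Opper and Zvonareva~\cite{OZ} which respects the gradings and a prescribed bijection of faces. We follow them in using line fields.

\begin{proposition} \label{proposition arcs}
Assume that $\calT \neq \emptyset$, and let $(\Gamma', m')$ be another ribbon graph with multiplicities. Suppose we are given bijections $V' \to V$ and $F' \to F$ which preserve multiplicities and perimeters. Then there is an isomorphism $L_0' \cong L_0$ which matches the elements $c$ and $x_f$, and a graded tilting complex $X_0$ over $\Lambda_0$ such that $\End (X_0) \cong \Lambda_0'$ as graded algebras.
\end{proposition}

\begin{proof}
\emph{Step~1: line fields.} Let $\eta$ be a line field on $\Sigma^\circ$ which is radial near $V$ and tangent to $\Gamma$. We count winding numbers in half-turns, so that a small counterclockwise circle has winding number $2$. The loops around $v \in V$ and $f \in F$ then have winding numbers $0$ and $\ell_f$. Define $\eta'$ in the same way.

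The two surfaces have the same genus. We identify them by an orientation preserving diffeomorphism which induces the given bijections and respects the radial fields near $V$. The difference of $\eta$ and $\eta'$ vanishes on the loops around the punctures, so it is a class in $H^1 (\Sigma, \bbZ)$. Pushing a puncture $f \in \calT$ around a simple closed curve changes this class by $\ell_f - 2 = \pm 1$ times the dual class of the curve, up to sign. This follows from the behaviour of winding numbers under Dehn twists~\cite{HJ}. Hence we may choose the identification so that $\eta$ and $\eta'$ are homotopic. It induces the isomorphism $L_0' \cong L_0$.

The angle between $\eta$ and $\eta'$ now lifts to a real function. Therefore there is $o \colon V \to \bbZ$ such that every edge of $\Gamma'$, running from $u$ to $v$, has winding number $o (u) - o (v)$ with respect to $\eta$.

\emph{Step~2: complexes over $R$.} An edge $\alpha$ of $\Gamma'$ is homotopic to an arc which runs along edges $[h_1], \ldots, [h_l]$ of $\Gamma$, each from $h_j$ to $\iota h_j$. Between two of them it passes $r_j \neq 0$ corners around a vertex, so that $h_{j + 1} = \rho^{r_j} \iota h_j$. Let $X_\alpha$ be the corresponding string complex. It has summands $R e_{[h_j]}$. Its differential consists of the paths $p_{\iota h_j}^{r_j}$ from the $j$-th summand to the next if $r_j > 0$, and of the paths $p_{h_{j + 1}}^{- r_j}$ in the opposite direction if $r_j < 0$.

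A counterclockwise passage raises the cohomological degree by one and contributes $-1$ to the winding number, and a clockwise passage does the opposite. So we can place the $X_\alpha$ in such a way that every end summand at $v$ has cohomological degree $o (v)$. Put $X := \bigoplus_\alpha X_\alpha$.

In the universal cover of $\Sigma^\circ$, with ideal points added over $V$, the graphs $\Gamma$ and $\Gamma'$ lift to two planar trees with the same vertices. Each lift of $\alpha$ gives a lift of $X_\alpha$ to the covering category of $R$. In particular, $X$ is $L_0$-gradable. The space $\Hom^* (X_\alpha, X_\beta)$ is the direct sum of the corresponding spaces for a fixed lift of $\alpha$ and all the lifts of $\beta$.

Finitely many lifted complexes are supported on a finite subtree, which defines a gentle algebra whose surface is a disc. We apply to it the description of derived categories of type $\bbA$ by chords in a disc (see~\cite{OPS}). For chords which do not cross, it says the following.
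\begin{itemize}

\item
The complex of a chord has only scalar endomorphisms and no self-extensions.

\item
There are no morphisms, in any degree, between the complexes of disjoint chords.

\item
If two chords share exactly one end, then there is a unique morphism between their complexes, up to scalar and shift. It goes counterclockwise around that end, and its cone is the complex of the third side of the triangle.

\end{itemize}
The last statement shows that $X$ generates the category of perfect complexes over $R$, because the lift of $\Gamma'$ is connected.

For a vertex $v$ of the tree, let $\Phi_v$ be the functor to vector spaces which sends the edges at $v$ to $k$, the arrows around $v$ to $1$, and all the other edges and arrows to zero. On the complex of a chord, $\Phi_v$ is acyclic unless $v$ is an end of the chord. In that case its cohomology is one-dimensional and comes from the end summand. Thus $\Phi_v$ sends the morphism belonging to a common end $v$ to an isomorphism. By the choice of $o$, this morphism has cohomological degree zero. We normalize it so that $\Phi_v$ sends it to $1$.

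Normalized morphisms at the same vertex compose to normalized morphisms. Two morphisms at different vertices compose to zero, since the two outer chords are disjoint. Hence $X$ is a tilting complex and $\End (X) = R'$. The degree of a closed path in $R'$ is its homology class in $\Sigma^\circ$, so the gradings agree after shifting the summands.

\emph{Step~3: reduction modulo $z$.} Let $\zeta$ act on the summand $R e_{[h_j]}$ of $X_\alpha$, of cohomological degree $i$, as $(-1)^i (B_{h_j} - B_{\iota h_j})$. This is a chain endomorphism of $X$, equal to $\pm z$ on each summand. So for $X_0 := X / z X$ we have an exact sequence of complexes
\[
0 \to \Hom^\bullet (X, X) \xrightarrow{\zeta} \Hom^\bullet (X, X) \to \Hom^\bullet (X_0, X_0) \to 0.
\]
Let $\alpha$ have half-edges $h'$ at $u$ and $\iota h'$ at $v$. The functors $\Phi$ detect all the basis elements of $R'$, and they show that the class of $\zeta$ on $X_\alpha$ is
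\[
(-1)^{o (u)} B_{h'} - (-1)^{o (v)} B_{\iota h'}.
\]
We rescale the arrows of $R'$ around each vertex by a suitable root of $\pm 1$. Then $\zeta$ becomes the element $z'$, which is not a zero divisor. Therefore $X_0$ is a tilting complex and $\End (X_0) = R' / z' R' = \Lambda_0'$.
\end{proof}

\section{Proof of the main result} \label{section proof}

Let $\Lambda$ and $\Lambda'$ be as in Theorem~\ref{theorem bis}, so that $\calT \neq \emptyset$. Primes indicate the data of $\Lambda'$. We start by constructing the equivalences.

\begin{proposition} \label{proposition sufficient}
If conditions \textup{(1)--(3)} of Theorem~\ref{theorem main} hold, then $\Lambda$ and $\Lambda'$ are derived equivalent.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{proposition arcs} to a bijection of faces which takes $\calT'$ to $\calT$. Then $\calA$ and $\calA'$ are graded algebras over the same graded ring $S$. Let $\frakm$ be the ideal of $S$ generated by the variables. By Lemma~\ref{lemma weights}, only finitely many monomials have a given degree, and the graded Nakayama lemma holds over $S$.

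We lift $X_0$ to $\calA$ by the method of~\cite{RickardLifting}. The obstructions to lifting its differential, one power of $\frakm$ at a time, lie in $\Hom (X_0, X_0 [2]) = 0$. We choose homogeneous lifts, so the process terminates. We obtain a graded complex $X$ of projective $\calA$-modules with $X / \frakm X = X_0$.

The complex $\Hom^\bullet (X, X)$ consists of graded free $S$-modules, and modulo $\frakm$ it has cohomology only in degree zero. So it is homotopy equivalent to a free $S$-module. It follows that $\calB := \End (X)$ is free over $S$, that $\calB / \frakm \calB = \Lambda_0'$, and that the formation of $\Hom^* (X, X)$ commutes with specialization. Furthermore, $Y := \mathbf{R} \Hom (X, \calA)$ is perfect over $\calB$, and the map $X \otimes^{\mathbf{L}}_\calB Y \to \calA$ is an isomorphism, because both statements hold modulo $\frakm$. Thus $X$ and all its specializations are tilting complexes.

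Next we identify $\calB$. We view it as a homogeneous multiplication on $S \otimes \Lambda_0'$. The coefficient of $T_f$ is a Hochschild cocycle of weight $- \tau_f$. By Lemma~\ref{lemma HH}(2), its class is $u_f \gamma'_f$ for some $u_f \in k$. Let $\calA'_u$ be obtained from $\calA'$ by substituting $u_f T_f$ for $T_f$. After a homogeneous change of basis, $\calB$ and $\calA'_u$ agree modulo $\frakm^2$.

Suppose that they agree modulo $\frakm^i$, where $i \geq 2$. For a monomial $T^\mu$ of total degree $i$, its coefficient in the difference of the two multiplications is a cocycle of weight $- \sum_f \mu_f \tau_f$. By Lemma~\ref{lemma HH}(2) it is a coboundary, so a further homogeneous change of basis removes it. After finitely many steps we get $\calB \cong \calA'_u$.

Hence $\Lambda$ is derived equivalent to the specialization $A$ of $\calA'$ at $T_f = u_f t_f$. This is the hybrid algebra of $(\Gamma', m')$ whose distinguished faces are those with $u_f \neq 0$. If some $u_f$ were zero, then by~\eqref{eq rank} the algebra $A$ would have a connected grading by a lattice of rank greater than that of $L$. This contradicts Corollary~\ref{corollary transfer}. So all the $u_f$ are nonzero, and $A \cong \Lambda'$.
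\end{proof}

For the converse we first recover the holes.

\begin{lemma} \label{lemma holes}
Suppose that $\Lambda$ and $\Lambda'$ are graded derived equivalent along an isomorphism $L \cong L'$. Then $c = c'$ and $b = b'$. If $b \geq 2$, then the multisets of perimeters of holes coincide.
\end{lemma}

\begin{proof}
The identity in Lemma~\ref{lemma invariants}(1) is preserved by graded derived equivalences, and it determines $c$. So $c = c'$, and we may identify $\overline{L}$ with $\overline{L}{}'$. Consider the image of $\Pi (\Lambda)$ in $\overline{L} \otimes \bbR$, and apply Lemma~\ref{lemma invariants}(3). If $b \leq 1$, the image contains no nonzero point. If $b \geq 2$, it meets exactly $b$ open rays. Its farthest points on them are the $\overline{x}_f / \ell_f$, where the $\overline{x}_f$ are primitive. This proves the lemma if $b \geq 2$ or $b' \geq 2$. Otherwise $b = b'$, because $2 g + b = 2 g' + b'$.
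\end{proof}

\begin{lemma} \label{lemma Brauer}
If $\Lambda$ and $\Lambda'$ are derived equivalent, then $\calT' \neq \emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda'$ is a Brauer graph algebra. We have $n = n'$, and the ranks of the Cartan forms give $|V'| \leq |V| + 1$. Corollary~\ref{corollary transfer} gives an epimorphism $\theta \colon L \to L'$. By~\eqref{eq rank}, $|\calT| = 1$ and $\theta$ is an isomorphism. The perimeters of the holes sum to $2 n$ for $\Lambda'$, but not for $\Lambda$. So Lemma~\ref{lemma holes} forces $b = b' = 1$.

The hole of $\Lambda$ has perimeter $\ell \in \{ 2 n - 1, 2 n - 3 \}$. By Lemma~\ref{lemma hook}, $\Lambda$ has an indecomposable module with least $\Omega$-period $\ell$. The same is then true of $\Lambda'$, since derived equivalent symmetric algebras have triangle equivalent stable categories~\cite{RickardStable}. On the other hand, an indecomposable periodic module over a Brauer graph algebra has $\Omega^2$-period $1$ or the length of a double-stepped Green walk~\cite{Duffield}. The only face of $\Gamma'$ has perimeter $2 n$, so this length is $n$. Thus $\ell$ divides $2 n$, which is absurd since $n < \ell < 2 n$.
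\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem bis}]
One implication is Proposition~\ref{proposition sufficient}. Assume that $\Lambda$ and $\Lambda'$ are derived equivalent. Then $n = n'$, and $\calT' \neq \emptyset$ by Lemma~\ref{lemma Brauer}. Neither graph is bipartite, so Lemma~\ref{lemma lattice} gives condition~(1). In particular, $|V| = |V'|$ and $\Delta = \Delta'$.

Corollary~\ref{corollary transfer} now applies in both directions. So the algebras are graded derived equivalent along an isomorphism $L \cong L'$. By~\eqref{eq rank} we get $|\calT| = |\calT'|$, and by Lemma~\ref{lemma holes} we get $c = c'$ and $b = b'$. By symmetry we may assume that $\Lambda'$ has $j \geq 0$ more distinguished faces of perimeter $1$ than $\Lambda$, and hence $j$ fewer of perimeter $3$. The sum of the perimeters of its holes then exceeds that for $\Lambda$ by $2 j$. If $b = 0$, this means that $j = 0$. If $b \geq 2$, then Lemma~\ref{lemma holes} gives condition~(3), and again $j = 0$.

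It remains to show that $j = 0$ when $b = 1$. Suppose that $j \geq 1$, and let the holes $f$ and $f'$ have perimeters $\ell$ and $\ell + 2 j$. The sum of the classes of all the faces is $M c$. Hence in $L \otimes \bbQ$ we have
\[
x_f = \frac{a}{3} \, c \qquad \text{and} \qquad x_{f'} = \frac{a + 2 j}{3} \, c, \qquad \text{where } a := \ell - 3 \Delta.
\]
Put $u := q^{c / 3}$ and $\varepsilon := (-1)^\ell$. We compare the determinants in Lemma~\ref{lemma invariants}(2) and cancel the common factors. This gives $(1 + u^3)^j (1 - \varepsilon u^a) = (1 + u)^j (1 - \varepsilon u^{a + 2 j})$, that is,
\[
(1 - u + u^2)^j (1 - \varepsilon u^a) = 1 - \varepsilon u^{a + 2 j}.
\]
Both sides are Laurent polynomials in a root of $u$. They are nonzero, since $a$ and $a + 2 j$ are not both zero. The right-hand side has no multiple nonzero complex roots, so $j = 1$. The equation becomes $(u - 1) (u + \varepsilon u^a) = 0$. Thus $a = 1$ and $\ell$ is odd.

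If $\ell = 1$, then $\Delta = 0$, contrary to~\eqref{eq Delta}. So $\ell \geq 3$. By Lemma~\ref{lemma invariants}(3), the set $\Pi (\Lambda)$ contains $c / (3 \ell)$, whereas $\Pi (\Lambda')$ lies in the segment joining $c / (\ell + 2)$ to $c / 2$. As $3 \ell > \ell + 2$ and $c \neq 0$, this contradicts $\Pi (\Lambda) = \Pi (\Lambda')$. Therefore $j = 0$, and conditions~(2) and~(3) hold.
\end{proof}

\end{document}
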